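\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An operator on $C[0,1]$ of Szlenk index $\omega$ which fixes a reflexive space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\ee>0$, we construct a positive operator on $C[0,1]$, with norm at most $1+\ee$ and Szlenk index $\omega$, which is the identity on a copy of Tsirelson's original reflexive space. This operator fixes no copy of $C([0,\omega^\omega])$. In particular, an operator on $C[0,1]$ which fixes an infinite dimensional space not containing $c_0$ need not fix $C[0,1]$. This answers a question of Rosenthal in the negative.
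\end{abstract}
\maketitle

\section{Definitions}

Much of what is known about operators on $C[0,1]$ is expressed through the spaces they fix. An operator $V$ \emph{fixes} a Banach space $Y$ if it is bounded below on some subspace isomorphic to $Y$. An operator on $C[0,1]$ fixes $c_0$ if and only if it is not weakly compact \cite{Pelczynski}, and it fixes $C[0,1]$ if and only if its adjoint has non-separable range \cite{RosenthalFactors}. In connection with the classification of the complemented subspaces of $C[0,1]$, Rosenthal asked the following (see \cite{RosenthalSurvey} and \cite{Gasparis1}).

\medskip
\noindent\emph{If an operator on $C[0,1]$ fixes an infinite dimensional space which does not contain $c_0$, for instance a reflexive space, must it fix $C[0,1]$?}
\medskip

We answer this question by estimating a Szlenk index. Scalars are real throughout. For a $w^*$-compact subset $L$ of a dual space and $\delta>0$, the set $s_\delta(L)$ is obtained by removing from $L$ all relatively $w^*$-open subsets of diameter at most $\delta$. Its transfinite iterates, with intersections at limit ordinals, are denoted by $s_\delta^\xi(L)$. The least $\xi$ for which this set is empty is $Sz_\delta(L)$, and $Sz_\delta(L)=\infty$ if there is no such $\xi$. For an operator $V:Y\to Z$, put $Sz_\delta(V)=Sz_\delta(V^*B_{Z^*})$ and $Sz(V)=\sup_{\delta>0}Sz_\delta(V)$. The \emph{Szlenk index} $Sz(Y)$ of a space is that of its identity.

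For $E,F\subset\nn$, we write $E<F$ if $\max E<\min F$, and we call such sets \emph{successive}. For $g\in c_{00}$, $Eg$ is the restriction of $g$ to $E$. The space $T$ of Figiel and Johnson \cite{FJ} is the completion of $c_{00}$ under the norm satisfying
$$\|g\|_T=\max\Bigl\{\|g\|_\infty,\ \frac12\sup\Bigl\{\sum_{i=1}^n\|E_ig\|_T: E_1<\ldots<E_n,\ n\leqslant \min E_1\Bigr\}\Bigr\}.$$
Its unit vector basis $(t_k)$ is $1$-unconditional, and its dual $T^*$ is Tsirelson's original space \cite{Tsirelson}. Both spaces are reflexive.

\begin{theorem}\label{main}
For every $\ee>0$, there is a positive operator $V:C[0,1]\to C[0,1]$ with $\|V\|\leqslant 1+\ee$ which has the following properties.
\begin{enumerate}[(i)]
\item $Vy=y$ for every $y$ in a subspace isomorphic to $T^*$.
\item $V^*$ has separable range.
\item $Sz(V)=\omega$. Moreover, for every $q>1$ there is $c_q$ such that $Sz_\delta(V)\leqslant c_q\delta^{-q}$ for all $0<\delta<1$.
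\item $V$ fixes neither $C[0,1]$ nor $C([0,\omega^\omega])$.
\end{enumerate}
\end{theorem}

To our knowledge, the earlier results on Rosenthal's question are affirmative and carry an additional hypothesis. Bourgain \cite{Bourgain} showed that the answer is yes if the fixed space has finite cotype. Gasparis \cite{Gasparis1} showed that it is yes if the fixed space is asymptotic $\ell_1$, and he returned to the question in \cite{Gasparis2}. Thus an operator on $C[0,1]$ which fixes $T$ must fix $C[0,1]$, while one which fixes $T^*$ need not even fix $C([0,\omega^\omega])$.

The index $\omega$ is the least possible for a non-compact operator, and $1+\ee$ cannot be replaced by $1$ (Proposition \ref{isometric}). Our operator is not a projection. We do not settle whether a complemented subspace of $C[0,1]$ with separable dual can contain an infinite dimensional reflexive space.

Our estimate of the Szlenk index is in the style of Causey's computation of $Sz(C(K))$ for scattered $K$ \cite{Causey}. There, Szlenk derivations in $\ell_1(K)$ are controlled by the mass which a measure places off a closed set. This mass contracts by a fixed factor from one block of derivations to the next, and the pieces are reassembled by an estimate for Minkowski sums. We use that estimate for Minkowski sums in the proof of Theorem \ref{szlenk}. Our compact space is not scattered, and its points are trees which code functionals on a subspace of $T^*$. We replace each tree by a random subtree in such a way that the mass contracts at every level, while the expected functional is unchanged up to a constant factor.

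Trees of averages whose sizes are constrained by the preceding supports come from Odell and Schlumprecht \cite{OS} and Argyros and Motakis \cite{AM}. Operators on $C(K)$ built from measures spread over trees appear in the work of Alspach \cite{Alspach}. The additional device here is to divide the factor $2$ gained at a node into many small steps. Thinning all nodes at once then costs only a factor $1+\ee$.

\section{Preliminaries}

We will use the following known results. A \emph{boundary} of a Banach space $Y$ is a subset of $B_{Y^*}$ on which every member of $Y$ attains its norm.

\begin{proposition}\label{facts}
\begin{enumerate}[(i)]
\item Every infinite dimensional space has Szlenk index at least $\omega$, and $Sz(C([0,\omega^\omega]))=\omega^2$.
\item If an operator $V$ fixes $Y$, then $Sz(V)\geqslant Sz(Y)$.
\item If $L,L_1,L_2$ are $w^*$-compact, $L\subset L_1+L_2$, and $s_\delta^n(L_1)=s_\delta^n(L_2)=\varnothing$ for some $n\in\nn$, then $s^{2n}_{4\delta}(L)=\varnothing$.
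\item Every infinite dimensional closed subspace of $T^*$ contains a copy of $T^*$.
\item An infinite dimensional Banach space with a boundary covered by countably many norm compact sets contains $c_0$.
\end{enumerate}
\end{proposition}

For $(i)$ and $(ii)$, see \cite{Causey} and \cite{Brooker}. The value in $(i)$ is due to Samuel. Item $(iii)$ is a case of \cite[Lemma 2.4(ii)]{Causey}, and $(iv)$ is from \cite{CJT}. Item $(v)$ combines \cite{Hajek} and \cite{Fonf}, and it is needed only for Proposition \ref{isometric}.

Fix $\ee>0$, and choose $M\in\nn$ such that $\Lambda:=2^{1/M}\leqslant1+\ee$. For integers $p\geqslant0$ and $a\geqslant 1$, define
$$N_p=M2^{p^2},\qquad b(p,0)=1,\qquad r(p,a)=2^{p+b(p,a-1)},\qquad b(p,a)=r(p,a)\,b(p,a-1).$$
The numbers $b(p,a)$ are non-decreasing in $p$ and strictly increasing in $a$. Put
$$f(p)=2b(p,N_p),\qquad w(p,a)=\frac{2^{a/N_p}}{b(p,a)}\quad(0\leqslant a\leqslant N_p).$$
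Then $f$ is strictly increasing, $w(p,0)=1$, and $w(p,a)\leqslant1$. If $p\geqslant1$ and $a>N_{p-1}$, then
\begin{equation}\label{large}
b(p,a)\geqslant 2^{p+1}b(p,N_{p-1})\geqslant 2^pf(p-1).
\end{equation}

For $g\in c_{00}$, let $\|g\|_f=\|\sum_k g(k)t_{f(k)}\|_T$. The equation defining $T$, together with unconditionality, gives
\begin{equation}\label{implicit}
\|g\|_f=\max\Bigl\{\|g\|_\infty,\ \frac12\max\sum_{i=1}^n\|E_ig\|_f\Bigr\},
\end{equation}
where the inner maximum is over finite intervals $E_1<\ldots<E_n$ with $n\leqslant f(\min E_1)$.

Let $X$ be the closed span of $(t^*_{f(k)})_k$ in $T^*$. We identify $x\in c_{00}$ with $\sum_kx(k)t^*_{f(k)}$, so that $\|x\|_X=\sup\{\langle x,g\rangle:\|g\|_f\leqslant1\}$. By \eqref{implicit} and duality, if $x=x_1+\ldots+x_n$, where the $x_i$ are non-zero with successive supports and $n\leqslant f(\min\supp x)$, then
\begin{equation}\label{czero}
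\|x\|_X\leqslant2\max_i\|x_i\|_X.
\end{equation}

We now define the compact space. An \emph{address at} $k\in\nn$ is a finite, possibly empty, sequence $\tau=((p_i,a_i,j_i))_{i=1}^d$ of triples of integers such that
$$1\leqslant p_1<\ldots<p_d\leqslant k,\qquad 1\leqslant a_i\leqslant N_{p_i},\qquad 0\leqslant j_i<b(p_i,a_i).$$
We call the $p_i$ its \emph{labels} and $w(\tau)=\prod_iw(p_i,a_i)$ its \emph{weight}.

Let $k<l$, let $\tau$ be an address at $k$, and let $\tau'=((p'_i,a'_i,j'_i))_{i=1}^{d'}$ be an address at $l$. They are \emph{compatible} if there is $1\leqslant i\leqslant\min\{d,d'\}$ such that
\begin{enumerate}[(a)]
\item the first $i-1$ triples of $\tau$ and $\tau'$ coincide,
\item $(p_i,a_i)=(p'_i,a'_i)$ and $j_i<j'_i$,
\item $p'_{i'}>k$ whenever $i<i'\leqslant d'$.
\end{enumerate}

A point $\kappa$ of $K$ consists of a set $\supp\kappa\subset\nn$ and, for each $k\in\supp\kappa$, a sign $\sigma_k$ and an address $\tau_k$ at $k$. We require these addresses to be pairwise compatible. There are finitely many possibilities at each $k$, and each constraint involves only two coordinates. Hence $K$ is a closed subset of a countable product of finite sets.

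For $I\subset\nn$, the restriction $\kappa|_I$ again lies in $K$. Let $D$ be the countable dense set of finitely supported points. Let $D_p$ consist of the points of $D$ all of whose labels are at least $p$, so that $D_1=D$.

Define $g_\kappa(k)=\sigma_kw(\tau_k)$ for $k\in\supp\kappa$, and $g_\kappa(k)=0$ otherwise. For $x\in c_{00}$, the formula
$$Jx(\kappa)=\langle x,g_\kappa\rangle$$
defines a function $Jx\in C(K)$.

The \emph{depth} of $\kappa\in D$ is the largest length of its addresses, or zero if its support is empty. A point of depth zero has at most one element in its support, and it lies in every $D_p$. Points of positive depth are described by the next lemma.

\begin{lemma}\label{tree}
Let $\kappa\in D$ have positive depth. Then all of its addresses are non-empty and begin with the same pair $(p,a)$. For $0\leqslant j<b(p,a)$, form $\kappa_j$ by keeping the coordinates whose address begins with $(p,a,j)$ and deleting this triple. Then:
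\begin{enumerate}[(i)]
\item each $\kappa_j$ lies in $D_{p+1}$;
\item if $j'<j$ and $k\in\supp\kappa_{j'}$, then $\supp\kappa_j\subset(k,\infty)$ and $\kappa_j\in D_{k+1}$;
\item $g_\kappa=w(p,a)\sum_jg_{\kappa_j}$.
\end{enumerate}
Conversely, let $p\geqslant 1$ and $1\leqslant a\leqslant N_p$. If $(\kappa_j)_{j<b(p,a)}$ satisfies $(i)$ and $(ii)$ and is supported in $[p,\infty)$, then there is $\kappa\in D_p$ for which $(iii)$ holds.
\end{lemma}

\begin{proof}
Compatible addresses are non-empty and share their first pair. Suppose that $k<l$ lie in $\supp\kappa$ and that their addresses begin with $(p,a,j')$ and $(p,a,j)$, respectively. If compatibility is witnessed by $i=1$, then $j'<j$ and the remaining labels at $l$ exceed $k$. If it is witnessed by $i>1$, then $j'=j$ and the shortened addresses are compatible. This proves $(i)$ and $(ii)$, and $(iii)$ is immediate. For the converse, put $(p,a,j)$ in front of every address of $\kappa_j$.
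\end{proof}

We call $(p,a)$ the \emph{root} of $\kappa$ and the $\kappa_j$ its \emph{members}. The members have smaller depth than $\kappa$.

Next we define the operator. Let $\pp$ be the product of Lebesgue measures on the set of sequences $u=(u_p)_{p\geqslant0}$ in $[0,1)$. Given a triple $(p,a,j)$, write
$$j=\rho\, b(p,a-1)+\bar j,\qquad 0\leqslant\rho<r(p,a),\qquad0\leqslant\bar j<b(p,a-1).$$
We say that $u$ \emph{accepts} the triple if $\lfloor r(p,a)u_p\rfloor=\rho$. It accepts an address if it accepts each of its triples.

The \emph{reduced address} $\bar\tau$ is obtained from $\tau$ by replacing each $(p,a,j)$ with $(p,a-1,\bar j)$ and then deleting the triples whose middle entry is $0$. Put $\lambda(\tau)=\prod_i2^{1/N_{p_i}}$. The labels of an address are distinct and $\sum_{p\geqslant1}1/N_p\leqslant1/M$, so
\begin{equation}\label{mean}
\lambda(\tau)\leqslant\Lambda,\qquad \pp(u\text{ accepts }\tau)\,w(\bar\tau)=\prod_i\frac{w(p_i,a_i-1)}{r(p_i,a_i)}=\frac{w(\tau)}{\lambda(\tau)}.
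\end{equation}

For $\kappa\in K$, define $h_u(\kappa)$ as follows. Keep those $k\in\supp\kappa$ for which $u$ accepts $\tau_k$ and $u_0<\lambda(\tau_k)/\Lambda$. At each such $k$, retain the sign and replace $\tau_k$ with $\bar\tau_k$.

\begin{lemma}\label{operator}
Each $h_u$ maps $K$ continuously into $K$. The formula
$$S\varphi(\kappa)=\Lambda\int\varphi(h_u(\kappa))\,d\pp(u)$$
defines a positive operator on $C(K)$ of norm $\Lambda$, and $SJx=Jx$ for all $x\in c_{00}$.
\end{lemma}

\begin{proof}
Suppose that $k<l$ are both kept, and let $i$ witness the compatibility of $\tau_k$ and $\tau_l$. Their first $i-1$ triples are reduced in the same way. Their $i$th triples, say $(p,a,j)$ and $(p,a,j')$ with $j<j'$, are both accepted, so they have the same $\rho$. Hence $\bar j<\bar j'$. This forces $b(p,a-1)\geqslant2$, so these two triples are not deleted. The later labels of $\bar\tau_l$ still exceed $k$. Thus $\bar\tau_k$ and $\bar\tau_l$ are compatible, and $h_u(\kappa)\in K$.

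The $k$th coordinate of $h_u(\kappa)$ is a Borel function of $u$ and of the $k$th coordinate of $\kappa$. So $h_u$ is continuous, and $S\varphi$ is continuous by dominated convergence. Clearly $S$ is positive and $S1=\Lambda$. Finally, $u_0$ is independent of acceptance, so \eqref{mean} gives
$$\Lambda\int g_{h_u(\kappa)}(k)\,d\pp(u)=g_\kappa(k)$$
for every $k$. Therefore $SJx=Jx$.
\end{proof}

\section{The upper estimates}

We first show that $J$ is bounded on $X$. The induction requires a statement about sums over several intervals. Let $B_p=\prod_{i\geqslant p}(1+3\cdot2^{-i})$, so that $1\leqslant B_{p+1}\leqslant B_p\leqslant e^3$ for $p\geqslant1$.

\begin{theorem}\label{upper}
If $p\geqslant1$, $\kappa\in D_p$, and $E_1<\ldots<E_n$ are finite intervals with $n\leqslant f(p-1)$, then
$$\sum_{i=1}^n\|E_ig_\kappa\|_f\leqslant B_p.$$
In particular, $\|Jx\|\leqslant e^3\|x\|_X$ for all $x\in c_{00}$.
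\end{theorem}

\begin{proof}
We argue by induction on the depth, for all $p$ simultaneously. At depth zero the sum is at most $1$. Suppose that the depth is positive. Since $f$ increases and $B_p$ decreases, we may assume that the root of $\kappa$ is $(p,a)$. Write
$$B=B_{p+1},\qquad b=b(p,a),\qquad\gamma=2^{a/N_p}\leqslant2,\qquad g_j=g_{\kappa_j},$$
so that $g_\kappa=\frac\gamma b\sum_{j<b}g_j$.

If $a\leqslant N_{p-1}$, then $\gamma\leqslant2^{2^{1-2p}}\leqslant1+3\cdot2^{-p}$. The inductive hypothesis for the members gives
$$\sum_i\|E_ig_\kappa\|_f\leqslant\frac\gamma b\sum_j\sum_i\|E_ig_j\|_f\leqslant\gamma B\leqslant B_p.$$

Suppose now that $a>N_{p-1}$. For a finite interval $E$, let $c(E)$ be the number of $j$ such that $Eg_j\neq0$, and let $z=\sum_jEg_j$. We claim that
\begin{equation}\label{one}
\|z\|_f\leqslant B+\tfrac12c(E)B.
\end{equation}
This is clear if $\|z\|_f=\|z\|_\infty$, since $\|z\|_\infty\leqslant1$. Otherwise, by \eqref{implicit}, there are intervals $F_1<\ldots<F_m$ contained in $E$ such that $m\leqslant f(\min F_1)$ and
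$$\|z\|_f=\frac12\sum_l\|F_lz\|_f\leqslant\frac12\sum_j\sum_l\|F_lg_j\|_f.$$
Let $j_0$ be least such that $\supp g_{j_0}$ meets $\bigcup_lF_l$, and let $k$ be a common point. By \eqref{implicit} and the inductive hypothesis,
$$\frac12\sum_l\|F_lg_{j_0}\|_f\leqslant\|g_{j_0}\|_f\leqslant B.$$
If $j>j_0$, then $\kappa_j\in D_{\max\{k,p\}+1}$ by Lemma \ref{tree}, and $m\leqslant f(\min F_1)\leqslant f(\max\{k,p\})$. So the inductive hypothesis gives $\sum_l\|F_lg_j\|_f\leqslant B$. At most $c(E)$ of these sums are non-zero, and \eqref{one} follows.

Both the intervals $E_i$ and the non-empty supports of the $g_j$ are successive, so $\sum_ic(E_i)\leqslant b+n$. By \eqref{one} and \eqref{large},
$$\sum_i\|E_ig_\kappa\|_f\leqslant\frac2b\Bigl(nB+\frac{b+n}2B\Bigr)=B\Bigl(1+\frac{3n}b\Bigr)\leqslant B(1+3\cdot2^{-p})=B_p.$$
This completes the induction. Taking $p=n=1$ gives $\|g_\kappa\|_f\leqslant e^3$ for all $\kappa\in D$. The last assertion follows from the density of $D$.
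\end{proof}

We turn to the Szlenk index of $S$. For $I\subset\nn$ and $\kappa\in K$, let
$$\pi_I(\kappa)=\pp(u\text{ accepts }\tau_k\text{ for some }k\in I\cap\supp\kappa).$$
The next lemma contains the contraction of mass from one level to the next.

\begin{lemma}\label{variation}
For every $q>1$ there is a constant $C_q$ such that, for all $\kappa\in K$ and all finite intervals $I_1<\ldots<I_n$,
$$\Bigl(\sum_{t=1}^n\pi_{I_t}(\kappa)^q\Bigr)^{1/q}\leqslant C_q.$$
\end{lemma}

\begin{proof}
Let $1/q+1/q'=1$, and put
$$\theta_p=\sup_{m\geqslant1}m\,2^{(1-p-m)/q'},\qquad v_p=1+\sum_{i\geqslant p}\theta_p\theta_{p+1}\cdots\theta_i.$$
The numbers $\theta_p$ are finite and decrease to $0$. Hence the $v_p$ are finite and decreasing, and $v_p=1+\theta_pv_{p+1}$.

We show by induction on the depth that the left side is at most $v_p$ for $\kappa\in D_p$. This gives the lemma with $C_q=v_1$, since we may replace $\kappa$ with its restriction to $\bigcup_tI_t$. At depth zero the left side is at most $1$. For positive depth, we may assume that the root is $(p,a)$.

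Let $r=r(p,a)$ and $m=b(p,a-1)$, so that $r=2^{p+m}$. Divide the members into $r$ \emph{runs}, where run $\rho$ consists of the $m$ members $\kappa_j$ with $\lfloor j/m\rfloor=\rho$. Let $H_\rho$ be the union of their supports. Let $x_{\rho,t}$ be the probability that $u$ accepts the address of some member of run $\rho$ at some point of $I_t$.

These events depend only on the coordinates $u_i$ with $i>p$, and $u_p$ selects exactly one run. Therefore
$$\pi_{I_t}(\kappa)=\frac1r\sum_{\rho<r}x_{\rho,t}.$$
Also $x_{\rho,t}\leqslant\sum_j\pi_{I_t}(\kappa_j)$, where the sum is over run $\rho$. By Minkowski's inequality and the inductive hypothesis,
\begin{equation}\label{run}
\sum_tx_{\rho,t}^q\leqslant(mv_{p+1})^q.
\end{equation}

The non-empty sets $H_\rho$ are successive. Among those which meet $I_t$, all but the first and the last are contained in $I_t$. Let $d_t$ be the number of non-empty $H_\rho$ contained in $I_t$. Then $\sum_td_t\leqslant r$. Applying H\"older's inequality to the at most two remaining terms, we get
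$$\pi_{I_t}(\kappa)\leqslant\frac{d_t}r+\frac{2^{1/q'}}r\Bigl(\sum_{\rho<r}x_{\rho,t}^q\Bigr)^{1/q}.$$
Now take the $\ell_q$ norm in $t$ and use \eqref{run}:
$$\Bigl(\sum_t\pi_{I_t}(\kappa)^q\Bigr)^{1/q}\leqslant1+\Bigl(\frac2r\Bigr)^{1/q'}mv_{p+1}\leqslant1+\theta_pv_{p+1}=v_p.\qedhere$$
\end{proof}

\begin{theorem}\label{szlenk}
The range of $S^*$ is contained in $\ell_1(D)$. For every $q>1$ there is $c_q$ such that $Sz_\delta(S)\leqslant c_q\delta^{-q}$ for all $0<\delta<1$.
\end{theorem}

\begin{proof}
Consider the $w^*$-compact set of positive measures
$$A=\{\Lambda^{-1}S^*\eta:\eta\in C(K)^*,\ \eta\geqslant0,\ \|\eta\|\leqslant1\}.$$
For $I\subset\nn$, let $Z_I$ be the set of $\kappa\in K$ whose support meets $I$. If $I$ is finite, then $Z_I$ is clopen and $\Lambda^{-1}S1_{Z_I}\leqslant\pi_I$. Lemma \ref{variation} and Jensen's inequality give
\begin{equation}\label{windows}
\sum_{t=1}^n\mu(Z_{I_t})^q\leqslant C_q^q
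\end{equation}
for all $\mu\in A$ and all finite intervals $I_1<\ldots<I_n$.

It follows that $\mu(Z_{(m,\infty)})\to0$ as $m\to\infty$, for each $\mu\in A$. Indeed, if this decreasing sequence had a limit greater than some $\alpha>0$, we could choose arbitrarily many successive finite intervals $I$ with $\mu(Z_I)>\alpha$, contrary to \eqref{windows}. Since $K\setminus D=\bigcap_mZ_{(m,\infty)}$, we have $A\subset\ell_1(D)$. By the Jordan decomposition,
\begin{equation}\label{jordan}
S^*B_{C(K)^*}\subset\Lambda A-\Lambda A,
\end{equation}
which proves the first assertion.

Suppose that $s_\delta^n(A)\neq\varnothing$. We claim that for each $0\leqslant i\leqslant n$ there are $\mu\in s_\delta^{n-i}(A)$ and finite intervals $I_1<\ldots<I_i$ such that $\mu(Z_{I_t})>\delta/8$ for all $t\leqslant i$.

This is trivial for $i=0$. Assume that it holds for some $i<n$. Choose $m$ beyond all of these intervals such that $\mu(Z_{(m,\infty)})<\delta/16$. For a measure $\nu$, let $R_m\nu$ be its image under $\kappa\mapsto\kappa|_{[1,m]}$. This map is continuous and has finite range, so $R_m$ is $w^*$-to-norm continuous. For positive $\nu$,
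$$\|\nu-R_m\nu\|\leqslant2\nu(Z_{(m,\infty)}).$$
The conditions
$$\|R_m\nu-R_m\mu\|<\delta/8,\qquad\nu(Z_{I_t})>\delta/8\quad(t\leqslant i)$$
define a $w^*$-neighborhood of $\mu$. Since $\mu\in s_\delta(s_\delta^{n-i-1}(A))$, this neighborhood contains some $\nu\in s_\delta^{n-i-1}(A)$ with $\|\nu-\mu\|>\delta/2$. Then
$$\delta/2<\|\nu-R_m\nu\|+\|R_m\nu-R_m\mu\|+\|R_m\mu-\mu\|\leqslant2\nu(Z_{(m,\infty)})+\delta/4.$$
Hence $\nu(Z_{(m,\infty)})>\delta/8$, and so $\nu(Z_{(m,m']})>\delta/8$ for some $m'>m$. Taking $I_{i+1}=(m,m']$ proves the claim.

The case $i=n$ and \eqref{windows} yield $n\leqslant(8C_q/\delta)^q$. By \eqref{jordan} and Proposition \ref{facts}$(iii)$,
$$Sz_{4\Lambda\delta}(S)\leqslant2\bigl((8C_q/\delta)^q+1\bigr),$$
which gives the second assertion.
\end{proof}

\section{The lower estimates}

It remains to see that the functionals $g_\kappa$ norm $X$.

\begin{lemma}\label{lower}
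For every $x\in c_{00}$, $\|x\|_X\leqslant2\|Jx\|$.
\end{lemma}

\begin{proof}
Put $\Phi(0)=0$ and, for $x\neq0$,
$$\Phi(x)=\sup\{\langle x,g_\kappa\rangle:\kappa\in D_{\min\supp x}\}.$$
Points of depth zero show that $\|x\|_\infty\leqslant\Phi(x)$, and clearly $\Phi(x)\leqslant\|Jx\|$. We prove that $\|x\|_X\leqslant2\Phi(x)$ by induction on the size of $\supp x$. This is clear if the support has at most one element.

Otherwise, let $p=\min\supp x$, $b=b(p,N_p)$, and $\alpha=\Phi(x)/2$. Remove the $p$th coordinate of $x$. From what remains, repeatedly cut off the shortest initial segment on which $\Phi$ exceeds $\alpha$, for as long as one exists. This gives
$$x=x(p)e_p+y_0+\ldots+y_{c-1}+y,$$
with successive supports, where $\Phi(y_j)>\alpha$ for each $j$ and $\Phi(y)\leqslant\alpha$. Moreover, deleting the last non-zero coordinate of $y_j$ leaves a vector on which $\Phi$ is at most $\alpha$.

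We claim that $c<b$. If not, choose for each $j<b$ a point $\kappa_j\in D_{\min\supp y_j}$ with $\langle y_j,g_{\kappa_j}\rangle>\alpha$. After restricting, we may assume that $\supp\kappa_j\subset\supp y_j$. These points satisfy $(i)$ and $(ii)$ of Lemma \ref{tree}. Since $w(p,N_p)=2/b$, that lemma gives $\kappa\in D_p$ with
$$\langle x,g_\kappa\rangle=\frac2b\sum_{j<b}\langle y_j,g_{\kappa_j}\rangle>2\alpha=\Phi(x),$$
a contradiction.

Split the last non-zero coordinate off each $y_j$. Then $x$ is a sum of at most $2c+2\leqslant2b=f(p)$ non-zero vectors with successive supports. Those which have a single non-zero coordinate have norm at most $\|x\|_\infty\leqslant\Phi(x)$. Each of the others has smaller support than $x$, and $\Phi$ is at most $\alpha$ on it. By the inductive hypothesis, its norm is at most $2\alpha=\Phi(x)$. Now \eqref{czero} gives $\|x\|_X\leqslant2\Phi(x)$.
\end{proof}

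\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{upper} and Lemma \ref{lower}, $J$ extends to an isomorphic embedding of $X$ into $C(K)$. By Lemma \ref{operator}, $S$ is the identity on $J(X)$. By Proposition \ref{facts}$(iv)$, $J(X)$ contains a copy of $T^*$.

Identify $K$ with a closed subset of the Cantor set in $[0,1]$. Let $R:C[0,1]\to C(K)$ be the restriction map. Let $E:C(K)\to C[0,1]$ extend each function affinely across the gaps of $K$, and by constants to the left and right of $K$. Both operators are positive and have norm one, $E$ is an isometry, and $RE$ is the identity.

Put $V=ESR$. Then $V$ is positive, $\|V\|\leqslant\Lambda\leqslant1+\ee$, and $V$ is the identity on $EJ(X)$. This proves $(i)$.

The map $R^*$ is a $w^*$-$w^*$-continuous linear isometry, and
$$V^*B_{C[0,1]^*}\subset R^*S^*B_{C(K)^*}.$$
Theorem \ref{szlenk} therefore gives $(ii)$ and the estimate in $(iii)$. In particular, $Sz(V)\leqslant\omega$. Since $V$ fixes an infinite dimensional space, Proposition \ref{facts}$(i)$ and $(ii)$ give $Sz(V)=\omega$. The same two items show that $V$ does not fix $C([0,\omega^\omega])$. That space embeds into $C[0,1]$, so $(iv)$ follows.
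\end{proof}

\begin{corollary}
There is an operator on $C[0,1]$ of Szlenk index $\omega$ which is at distance at least $1$ from every operator that factors through a space $C(L)$ with $L$ compact and scattered.
\end{corollary}

\begin{proof}
Let $V$ be as in Theorem \ref{main}. If $\|V-U\|<1$, then $U$ is bounded below on a copy of $T^*$, so every space through which $U$ factors contains $T^*$. But for scattered $L$, every infinite dimensional closed subspace of $C(L)$ contains $c_0$ \cite{PS}.
\end{proof}

Finally, we show that $\ee$ cannot be taken to be $0$. We claim no novelty for this isometric statement (compare \cite{Gasparis2}), and we include a proof for completeness.

\begin{proposition}\label{isometric}
Let $V$ be an operator on $C[0,1]$ such that $\|V\|\leqslant1$ and $V^*$ has separable range. If $V$ is an isometry on an infinite dimensional closed subspace $Y$, then $Y$ contains $c_0$.
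\end{proposition}

\begin{proof}
Choose a probability measure $\nu$ such that the range of $V^*$ lies in $L_1(\nu)$. Every member of $Y^*$ is the restriction of a member of this range, so $Y^*$ is separable. Hence bounded sequences in $Y$ have pointwise convergent subsequences, and the natural map $Y\to L_1(\nu)$ is compact. Its adjoint is compact as well. So for each $n$, the set
$$G_n=\{(\psi\nu)|_Y:\|\psi\|_{L_\infty(\nu)}\leqslant n,\ \|\psi\|_{L_1(\nu)}\leqslant1\}$$
is a relatively norm compact subset of $B_{Y^*}$.

Let $y\in Y$ have norm one. There is $\mu\in V^*B_{C[0,1]^*}$ with $\int y\,d\mu=1$. Since $\|\mu\|\leqslant1$, this measure is concentrated on $F=\{|y|=1\}$, and so $\nu(F)>0$. The density $\psi=y1_F/\nu(F)$ defines a member of some $G_n$ which takes the value $1$ at $y$. Thus $\bigcup_nG_n$ is a boundary of $Y$, and Proposition \ref{facts}$(v)$ applies.
\end{proof}

\end{document}
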